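\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[A short proof of dual surjunctivity]{A short proof of dual surjunctivity for symbolic group varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be an algebraic group cellular automaton over a sofic group and an uncountable algebraically closed field. Phung proved that if $\tau$ is post-surjective, then it is weakly pre-injective. We derive this theorem from one linear inequality for the kernel of a homomorphism, which treats connected, finite and general alphabets together. The same inequality gives the Moore property over amenable groups. We also show that the Myhill property, which was asserted for all algebraic groups, can fail in positive characteristic. It holds when the number of connected components is nonzero in the field.
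\end{abstract}
\maketitle

\section{Introduction}

We begin with the terminology. Let $G$ be a group and let $X$ be an algebraic group, not necessarily affine or connected, over an algebraically closed field $K$. Write $A=X(K)$ and let $e$ be its neutral element. The group $G$ acts on $A^G$ by $(gc)(gh)=c(h)$. The class $CA_{algr}(G,X,K)$ of \emph{algebraic group cellular automata} consists of the maps $\tau\colon A^G\to A^G$ of the form
\[
\tau(c)(g)=\mu\big((c(gm))_{m\in M}\big),
\]
where the \emph{memory set} $M\subset G$ is finite and $\mu\colon A^M\to A$ is a homomorphism of algebraic groups.

Call two elements of $A^G$ \emph{asymptotic} if they differ in finitely many coordinates. The map $\tau$ is \emph{pre-injective} if it is injective on each asymptotic class. It is \emph{post-surjective} if it maps the class of each $x$ onto the class of $\tau(x)$.

For sets $S\subset V$, we always view $A^S$ as the subgroup of $A^V$ whose elements equal $e$ outside $S$. Following \cite[Definition~8.1]{phung-2020}, we call $\tau$
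\begin{enumerate}[\rm (a)]
\item \emph{$(\bullet)$-pre-injective} if $\tau(H)\neq\tau(A^\Omega)$ for every finite $\Omega\subset G$ and every Zariski closed subset $H\subsetneq A^\Omega$;
\item \emph{$(\bullet\bullet)$-pre-injective} if $\dim\tau(A^\Omega)=\dim A^\Omega$ for every finite $\Omega\subset G$.
\end{enumerate}

Capobianco, Kari and Taati \cite[Theorem~2]{ckt} proved that post-surjectivity implies pre-injectivity for cellular automata with finite alphabet over sofic groups. Their result is dual to the surjunctivity theorem of Gromov \cite{gromov} and Weiss \cite{weiss}. Bartholdi \cite{bartholdi} obtained the linear analogue. For algebraic groups the conclusion has to be weakened, as coordinatewise squaring on $(\mathbb{C}^*)^G$ shows. The appropriate statement is the main theorem of Phung \cite[Theorem~A]{phung-dual}, and our purpose is to give a short proof of it (cf.~Theorem~\ref{t:dual}).

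\begin{theoremletter}[Phung]\label{t:A}
If $G$ is sofic and $K$ is uncountable, then every post-surjective $\tau\in CA_{algr}(G,X,K)$ is $(\bullet)$-pre-injective and $(\bullet\bullet)$-pre-injective.
\end{theoremletter}

The only earlier proof that we know is the one in \cite{phung-dual}. It quotes \cite{ckt} when $\dim X=0$. When $\dim X>0$, it first makes a dimension count on a sofic approximation. It then splits into cases according to $\dim H$, discards the small components of $H$, and makes a second, exponential count of patterns of connected components.

Two observations reduce this to a single count. First, the set $H$ can be eliminated at the outset: it suffices that the group
\[
N_\Omega=A^\Omega\cap\Ker\tau
\]
be finite and lie in the identity component of $A^\Omega$. Second, these two conditions together say that one number $\delta$ vanishes, and $\delta$ obeys a rank--nullity formula. The resulting proof has no case distinction on $X$ or $H$. It uses only the definition of soficity and elementary facts on algebraic groups, and it quotes no theorem on cellular automata. The group $G$ need not be finitely generated.

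Several ingredients come from earlier work, and we reprove them in the form needed. Transferring the local rule to a finite approximation and packing it with disjoint windows is the method of Gromov and Weiss, adapted to post-surjectivity in \cite{ckt} and \cite{phung-dual}. Lemma~\ref{l:uniform} and the idea of its proof are due to Phung. Counting with an additive invariant is in the spirit of Elek--Szab\'o \cite{elek-szabo} and Li--Liang \cite{li-liang}.

The second theorem of \cite{phung-dual} addresses Gromov's question \cite[8.J]{gromov} on an algebraic Garden of Eden theorem. We prove it in the following corrected form (cf.~Theorems~\ref{t:myhill} and~\ref{t:moore}).

\begin{theoremletter}\label{t:B}
Let $G$ be amenable and let $\tau\in CA_{algr}(G,X,K)$, where $K$ is any algebraically closed field.
\begin{enumerate}[\rm (i)]
\item When the number of connected components of $X$ is nonzero in $K$, pre-injectivity of $\tau$ implies surjectivity.
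\item Surjectivity of $\tau$ implies $(\bullet)$- and $(\bullet\bullet)$-pre-injectivity.
\end{enumerate}
\end{theoremletter}

Part (ii) is \cite[Theorem~B.(ii)]{phung-dual}. Part (i) is stated in \cite[Theorem~B.(i)]{phung-dual} with no condition on the components, but Example~\ref{ex:myhill} shows that it is then false, even for $G=\Z$.

After the preliminaries of Section~\ref{s:prelim}, Section~\ref{s:weak} introduces $\delta$ and proves the counting inequality. Section~\ref{s:uniform} contains the only use of uncountability, and Section~\ref{s:dual} completes the proof of Theorem~\ref{t:A}. Sections~\ref{s:myhill} and~\ref{s:moore} deal with Theorem~\ref{t:B} and are not needed for Theorem~\ref{t:A}.

\section{Preliminaries}\label{s:prelim}

\subsection{Algebraic groups}
Varieties are reduced and are identified with their $K$-points. We use the following basic facts (see \cite{milne}). The identity component $P^\circ$ of an algebraic group $P$ is a closed irreducible normal subgroup of finite index. A homomorphism of algebraic groups $\varphi\colon P\to Q$ has closed image, and
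\begin{equation}\label{e:basic}
\varphi(P^\circ)=\varphi(P)^\circ,\qquad \dim P=\dim\Ker\varphi+\dim\varphi(P).
\end{equation}

We always enlarge the memory set so that $1_G\in M=M^{-1}$. For finite $\Omega\subset G$, the map $\tau$ then restricts to a homomorphism of algebraic groups $A^\Omega\to A^{\Omega M}$ with kernel $N_\Omega$.

\subsection{Sofic and amenable groups}\label{s:sofic}
The group $G$ is \emph{sofic} if, for every finite $F\subset G$ and every $\varepsilon>0$, there are finite sets $\varnothing\neq W\subset V$ with $|V\setminus W|\leq\varepsilon|W|$ and permutations $v\mapsto vg$ of $V$, one for each $g\in G$, such that for all $w\in W$:
\begin{enumerate}
\item[(S1)] the map $g\mapsto wg$ is injective on $F$;
\item[(S2)] $(wg)h=w(gh)$ for all $g,h\in F$.
\end{enumerate}
This is the usual definition by the Hamming metric \cite[Section~7.5]{csc}, with permutations acting on the right and with $W$ the set of points where none of the finitely many conditions fails. If $1_G\in F$, then (S2) forces $w1_G=w$.

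The group $G$ is \emph{amenable} if, for all such $F$ and $\varepsilon$, some nonempty finite $W\subset G$ satisfies $|WF\setminus W|\leq\varepsilon|W|$.

\section{Weak pre-injectivity}\label{s:weak}

\begin{definition}
For a closed subgroup $N$ of an algebraic group $P$, put
\[
\delta_P(N)=\dim N+\log|NP^\circ/P^\circ|,\qquad \delta(P)=\delta_P(P).
\]
\end{definition}

Thus $\delta_P(N)\geq0$, with equality exactly when $N$ is a finite subgroup of $P^\circ$. Clearly $\delta_P(N)$ is nondecreasing in $N$, and
$\delta_{P\times P'}(N\times N')=\delta_P(N)+\delta_{P'}(N')$.
If $\varphi\colon P\to Q$ is a surjective homomorphism with kernel $N$, then
\begin{equation}\label{e:nullity}
\delta_P(N)=\delta(P)-\delta(Q).
\end{equation}
Indeed, \eqref{e:basic} shows that $\dim N=\dim P-\dim Q$ and that the surjection $P/P^\circ\to Q/Q^\circ$ has kernel $NP^\circ/P^\circ$.

\begin{lemma}\label{l:criterion}
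Let $\tau\in CA_{algr}(G,X,K)$. If $\delta_{A^\Omega}(N_\Omega)=0$ for every finite $\Omega\subset G$, then $\tau$ is $(\bullet)$- and $(\bullet\bullet)$-pre-injective.
\end{lemma}

\begin{proof}
Put $P=A^\Omega$. As $N_\Omega$ is finite, $\dim\tau(P)=\dim P$. Let $H\subset P$ be closed with $\tau(H)=\tau(P)$. Then $P$ is the union of the finitely many closed sets $Hn$, $n\in N_\Omega$. Each coset $C$ of $P^\circ$ is irreducible, so it lies in some $Hn$. Since $n\in P^\circ$, we get $C=Cn^{-1}\subset H$. Hence $H=P$.
\end{proof}

We now state the counting inequality. Let $\Omega$ and $W\subset V$ be nonempty finite sets, and let $W\times\Omega\to V$, $(w,g)\mapsto wg$, be a map which is injective in each variable separately. For $w\in W$ and $c\in A^\Omega$, define the \emph{copy} $wc\in A^{w\Omega}\subset A^V$ by $(wc)(wg)=c(g)$.

\begin{lemma}\label{l:count}
Let $N$ be a closed subgroup of $A^\Omega$. Let $\Phi\colon A^V\to A^W$ be a surjective homomorphism of algebraic groups such that $wN\subset\Ker\Phi$ for all $w\in W$. Then
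\[
\delta_{A^\Omega}(N)\leq\frac{|V\setminus W|}{|W|}\,|\Omega|^2\,\delta(A).
\]
\end{lemma}

\begin{proof}
Choose a maximal $T\subset W$ for which the sets $t\Omega$, $t\in T$, are pairwise disjoint. Each $w\in W$ satisfies $wg=th$ for some $(t,g,h)\in T\times\Omega\times\Omega$, and this triple determines $w$. Therefore
\begin{equation}\label{e:packing}
|W|\leq|T|\,|\Omega|^2.
\end{equation}
The group $\Ker\Phi$ contains the direct product $\prod_{t\in T}tN$, so by \eqref{e:nullity},
\[
|T|\,\delta_{A^\Omega}(N)\leq\delta_{A^V}(\Ker\Phi)=|V\setminus W|\,\delta(A).\qedhere
\]
\end{proof}

\section{Uniform post-surjectivity}\label{s:uniform}

The next lemma is a form of \cite[Lemma~5.3]{phung-dual}.

\begin{lemma}\label{l:uniform}
If $K$ is uncountable and $\tau\in CA_{algr}(G,X,K)$ is post-surjective, then $A^{\{1_G\}}\subset\tau(A^E)$ for some finite $E\subset G$.
\end{lemma}

\begin{proof}
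Write the subgroup $\langle M\rangle$ as an increasing union of finite sets $E_n\ni 1_G$. By post-surjectivity, each $y\in A^{\{1_G\}}$ has a finitely supported preimage. It remains a preimage when its values outside $\langle M\rangle$ are replaced by $e$, because $\tau$ acts on each left coset of $\langle M\rangle$ separately. So $A^{\{1_G\}}$ is the increasing union of the closed sets $Z_n=A^{\{1_G\}}\cap\tau(A^{E_n})$.

Over an uncountable algebraically closed field, an irreducible variety is not a countable union of proper closed subsets. (Noether normalization of an affine open subset reduces this standard fact to $K^d$. There, countably many nonzero polynomials are all nonzero at a point whose coordinates are algebraically independent over the field generated by their coefficients.) Hence each of the finitely many components of $A^{\{1_G\}}$ lies in some $Z_n$, and we can take $E=E_n$ with $n$ large.
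\end{proof}

\section{Dual surjunctivity for $CA_{algr}$}\label{s:dual}

By Lemma~\ref{l:criterion}, the following result implies Theorem~\ref{t:A}.

\begin{theorem}\label{t:dual}
Let $G$ be sofic, let $K$ be uncountable, and let $\tau\in CA_{algr}(G,X,K)$ be post-surjective. Then $\delta_{A^\Omega}(N_\Omega)=0$ for every finite $\Omega\subset G$.
\end{theorem}

\begin{proof}
Enlarging $\Omega$ does not decrease $\delta_{A^\Omega}(N_\Omega)$. By Lemma~\ref{l:uniform}, we may thus assume that $1_G\in\Omega$ and $A^{\{1_G\}}\subset\tau(A^\Omega)$. Given $\varepsilon>0$, choose $W\subset V$ as in Section~\ref{s:sofic} for $F=\Omega M^2$. By (S1), the copy $wc\in A^V$ is defined for all $w\in W$ and $c\in A^F$. Consider the homomorphism of algebraic groups
\[
\Phi\colon A^V\to A^W,\qquad \Phi(x)(u)=\mu\big((x(um))_{m\in M}\big).
\]
We claim that
\begin{equation}\label{e:copy}
\Phi(wc)=(w\tau(c))\vert_W\qquad\text{for all } w\in W,\ c\in A^\Omega.
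\end{equation}
Evaluate both sides at $u\in W$. If $u=wh$ with $h\in\Omega M$, then $(wc)(um)=c(hm)$ for all $m\in M$ by (S2), so both sides equal $\tau(c)(h)$. If $u\notin w(\Omega M)$, then no $um$ lies in $w\Omega$: an equality $um=wg=(w(gm^{-1}))m$ with $g\in\Omega$ would give $u=w(gm^{-1})$. So both sides equal $e$, and \eqref{e:copy} holds.

Taking $c\in N_\Omega$ in \eqref{e:copy} gives $wN_\Omega\subset\Ker\Phi$. Letting $\tau(c)$ run through $A^{\{1_G\}}$ shows that the image of $\Phi$ contains $A^{\{w\}}$ for each $w\in W$. These subgroups generate $A^W$, so $\Phi$ is surjective. Lemma~\ref{l:count} now yields
\[
\delta_{A^\Omega}(N_\Omega)\leq\varepsilon\,|\Omega|^2\,\delta(A),
\]
and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{A counter-example without soficity}
Theorem~\ref{t:A} does not extend to all groups. The preprint \cite{openai} constructs a group $G$, a finite field $k$, and $a,b\in k[G]$ with $ab=1\neq ba$. We apply the usual passage from group rings to cellular automata (cf.~\cite{elek-szabo}, \cite{bartholdi}). Regard $A=(k,+)$ as a finite algebraic group over $K$ and let $\tau(x)=xb$ be right convolution. Then $\tau$ is post-surjective, since $\tau(x+da)=\tau(x)+d$ for $d\in k[G]$. But $\tau(1-ba)=0$, so $\tau(A^\Omega\setminus\{0\})=\tau(A^\Omega)$ when $\Omega$ is the support of $1-ba$.

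\section{Myhill property of $CA_{algr}$}\label{s:myhill}

We first show that Theorem~\ref{t:B}.(i) needs a hypothesis on $X$.

\begin{example}\label{ex:myhill}
Let $K$ have characteristic $p>0$ and contain an element $\lambda$ transcendental over $\F_p$. Take $G=\Z$ and $X=\F_p\times\mathbb{G}_a$, a closed subgroup of $\mathbb{G}_a^2$. For $a\in\F_p^{\Z}$ and $x\in K^{\Z}$, put
\[
\tau(a,x)(i)=\big(0,\ a(i)+x(i-1)-\lambda x(i)\big).
\]
Then $\tau\in CA_{algr}(\Z,X,K)$, and $\tau$ is clearly not surjective. Suppose that $(a,x)\in\Ker\tau$ is finitely supported. The Laurent polynomials $\hat a=\sum a(i)t^i$ and $\hat x=\sum x(i)t^i$ satisfy $\hat a+(t-\lambda)\hat x=0$. Thus $\hat a(\lambda)=0$, which forces $\hat a=0$ because $\hat a$ has coefficients in $\F_p$. It follows that $\hat x=0$. Hence $\tau$ is pre-injective.
\end{example}

The proof of \cite[Theorem~7.2]{phung-dual} breaks down where it shows that the automaton induced on connected components is pre-injective. It produces two patterns whose images agree on a finite set $E$, but these images may differ outside $E$. To recover that step under our hypothesis, we use a standard consequence of the structure theory of algebraic groups.

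\begin{lemma}\label{l:torsion}
Let $R$ be a connected algebraic group and let $n\geq1$ be an integer which is nonzero in $K$. If $Z$ is a finite normal subgroup of $R$ of exponent dividing $n$, then $|Z|\leq n^{2\dim R}$.
\end{lemma}

\begin{proof}
Since $R$ is connected, $Z$ is central. By Chevalley's theorem \cite{conrad}, $R$ has a closed connected affine normal subgroup $L$ such that $R/L$ is an abelian variety. The image of $Z$ in $R/L$ lies in the $n$-torsion, which has order $n^{2\dim(R/L)}$ \cite[\S6]{mumford}. The elements of $Z\cap L$ are semisimple, as $n\neq0$ in $K$. Every semisimple element of $L$ lies in a maximal torus, and maximal tori are conjugate \cite[\S11]{borel}. So the central subgroup $Z\cap L$ lies in a single torus, and $|Z\cap L|\leq n^{\dim L}$. Multiplying the two bounds gives the result.
\end{proof}

\begin{theorem}\label{t:myhill}
Let $G$ be amenable and assume that $n=|A/A^\circ|$ is nonzero in $K$. Then every pre-injective $\tau\in CA_{algr}(G,X,K)$ is surjective.
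\end{theorem}

\begin{proof}
We use two earlier results. Over an amenable group, pre-injectivity implies surjectivity for cellular automata with finite alphabet \cite{cms} (see also \cite[Theorem~5.3.1]{csc}), and for algebraic group cellular automata with connected alphabet \cite[Corollary~1.8]{phung-2020}. Put $B=A^\circ$. The second result gives $\tau(B^G)=B^G$. By the first, it then suffices to show that the automaton $\tau_0$ induced on $(A/B)^G$ is pre-injective.

For finite $S\subset G$, put $D_S=A^S\cap\tau^{-1}(B^G)\supset B^S$. If $\tau_0$ is not pre-injective, then $D_\Omega\neq B^\Omega$ for some finite $\Omega\ni1_G$. Given $\varepsilon>0$, choose a nonempty finite $W\subset G$ with $|W\Omega M\setminus W|\leq\varepsilon|W|$, and set $V=W\Omega$. By \eqref{e:packing}, $V$ contains at least $|W|/|\Omega|^2$ disjoint translates $t\Omega$. Since $D_V$ contains each $tD_\Omega$, we have $|D_V/B^V|\geq2^{|W|/|\Omega|^2}$.

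Both $D_V$ and $B^V$ are normal in $A^G$, and $\tau(A^G)\supset B^G$. So $\tau(D_V)$ and $\tau(B^V)$ are normal subgroups of $B^{VM}$. As $\tau$ is injective on $A^V$, the connected algebraic group $R=B^{VM}/\tau(B^V)$ has dimension $|VM\setminus V|\dim A\leq\varepsilon|W|\dim A$, and it has a normal subgroup isomorphic to $D_V/B^V\subset(A/B)^V$. Lemma~\ref{l:torsion} gives
\[
2^{|W|/|\Omega|^2}\leq n^{2\varepsilon|W|\dim A},
\]
which is false for small $\varepsilon$.
\end{proof}

\section{Moore property of $CA_{algr}$}\label{s:moore}

By Lemma~\ref{l:criterion}, our last result implies Theorem~\ref{t:B}.(ii).

\begin{theorem}\label{t:moore}
Let $G$ be amenable and let $\tau\in CA_{algr}(G,X,K)$ be surjective. Then $\delta_{A^\Omega}(N_\Omega)=0$ for every finite $\Omega\subset G$.
\end{theorem}

\begin{proof}
We may assume that $M\subset\Omega$. Given $\varepsilon>0$, choose a nonempty finite $W\subset G$ such that $V=W\Omega$ satisfies $|V\setminus W|\leq\varepsilon|W|$. Define $\Phi\colon A^V\to A^W$ by $\Phi(x)=\tau(x)\vert_W$. This homomorphism is surjective because $\tau$ is surjective and $WM\subset V$. Its kernel contains $wN_\Omega$ for each $w\in W$, by equivariance. Lemma~\ref{l:count} gives $\delta_{A^\Omega}(N_\Omega)\leq\varepsilon|\Omega|^2\delta(A)$, and $\varepsilon$ was arbitrary.
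\end{proof}

\begin{thebibliography}{99}

\bibitem{bartholdi}
L.~Bartholdi, \emph{Cellular automata, duality and sofic groups}, New York J. Math., 23 (2017), pp.~1417--1425.

\bibitem{borel}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{ckt}
S.~Capobianco, J.~Kari, and S.~Taati, \emph{Post-surjectivity and balancedness of cellular automata over groups}, Discrete Math. Theor. Comput. Sci., 19:3 (2017), \#4.

\bibitem{csc}
T.~Ceccherini-Silberstein and M.~Coornaert, \emph{Cellular automata and groups}, Springer, 2010.

\bibitem{cms}
T.~Ceccherini-Silberstein, A.~Mach\`i, and F.~Scarabotti, \emph{Amenable groups and cellular automata}, Ann. Inst. Fourier, 49 (1999), pp.~673--685.

\bibitem{conrad}
B.~Conrad, \emph{A modern proof of Chevalley's theorem on algebraic groups}, J. Ramanujan Math. Soc., 17 (2002), pp.~1--18.

\bibitem{elek-szabo}
G.~Elek and E.~Szab\'o, \emph{Sofic groups and direct finiteness}, J. Algebra, 280 (2004), pp.~426--434.

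\bibitem{gromov}
M.~Gromov, \emph{Endomorphisms of symbolic algebraic varieties}, J. Eur. Math. Soc., 1 (1999), pp.~109--197.

\bibitem{li-liang}
H.~Li and B.~Liang, \emph{Sofic mean length}, Adv. Math., 353 (2019), pp.~802--858.

\bibitem{milne}
J.~S.~Milne, \emph{Algebraic groups}, Cambridge University Press, 2017.

\bibitem{mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{openai}
OpenAI, \emph{A counterexample to Kaplansky's direct-finiteness conjecture in characteristic two}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{phung-2020}
X.~K.~Phung, \emph{On sofic groups, Kaplansky's conjectures, and endomorphisms of pro-algebraic groups}, J. Algebra, 562 (2020), pp.~537--586. Statement numbers refer to arXiv:1804.06631.

\bibitem{phung-dual}
X.~K.~Phung, \emph{Symbolic group varieties and dual surjunctivity}, Groups Geom. Dyn., 18 (2024), pp.~213--234. Statement numbers and comments on proofs refer to arXiv:2111.02588.

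\bibitem{weiss}
B.~Weiss, \emph{Sofic groups and dynamical systems}, Sankhy\=a Ser. A, 62 (2000), pp.~350--359.

\end{thebibliography}

\end{document}
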